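\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\title[Conjugate radius and almost nonnegative Ricci curvature]{Gromov's sharp conjugate radius bound under almost nonnegative Ricci curvature}
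\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n\ge4$ we find $\eps_n>0$ such that a complete noncompact $n$-manifold with $\Scal\ge(n-1)(n-2)$ and $\Ric\ge-\eps_n$ outside a compact set has conjugate radius at most $\pi$. This is the exact constant conjectured by Gromov. In these dimensions it was previously known for $\Ric\ge0$. The same bound holds for closed manifolds with infinite fundamental group, where equality characterizes quotients of the round cylinder. The main tool is a sharp eigenvalue inequality for almost round spheres that map essentially into a manifold of conjugate radius at least $\pi$.
\end{abstract}
\maketitle

\section{Introduction}

We call a connected Riemannian manifold without boundary \emph{open} if it is complete and noncompact. Let $\conj_g(x)$ be the largest $r\in(0,\infty]$ such that $\exp_x$ is a local diffeomorphism on $B_r(0)\subset T_xM$. Put
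\[
 \conj(M,g)=\inf_{x\in M}\conj_g(x),\qquad \conj_\infty(M,g)=\liminf_{x\to\infty}\conj_g(x),
\]
the second quantity being defined when $M$ is open.

Green \cite{Gre63} showed that a closed $n$-manifold with average scalar curvature at least $n(n-1)$ has conjugate radius at most $\pi$, with equality only in constant curvature $1$. This bound was extended to open manifolds with $\Scal\ge n(n-1)$ under various additional hypotheses by Shen \cite{Shen01}, Zhu \cite{Zhu22}, and Ge and Zhang \cite{GZ26}. Gromov \cite[Conjecture 1.A]{Gro25} predicted that for open manifolds the extremal space is the round cylinder:
\begin{equation}\label{eq:conjecture}
 \Scal_g\ge(n-1)(n-2)\quad\Longrightarrow\quad\conj(M,g)\le\pi .
\end{equation}
He made the same prediction for closed manifolds with positive first Betti number.

In dimension three, Ge and C.~Li \cite{GL26} obtained a nonsharp bound, and Liu \cite{Liu26} proved \eqref{eq:conjecture}. R.~Li \cite{RLi26} proved the analogous sharp bound in dimension four under a bi-Ricci hypothesis. In general dimension, C.~Li \cite{CLi26} proved \eqref{eq:conjecture} when $\Ric_g\ge0$. Our main theorem keeps the exact constant while allowing a definite amount of negative Ricci curvature.

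\begin{theorem}\label{thm:main}
For every $n\ge4$ there is $\eps_n>0$ with the following property. If $(M^n,g)$ is open and
\begin{equation}\label{eq:hypotheses}
 \Scal_g\ge(n-1)(n-2),\qquad\Ric_g\ge-\eps_n g
\end{equation}
outside a compact set, then $\conj(M,g)\le\conj_\infty(M,g)\le\pi$. Equality holds on $\bS^{n-1}\times\bR$.
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $(M^n,g)$, $n\ge4$, be closed with infinite fundamental group, and suppose that \eqref{eq:hypotheses} holds everywhere. Then $\conj(M,g)\le\pi$. Equality holds if and only if the universal cover of $M$ is isometric to $\bS^{n-1}\times\bR$.
\end{theorem}

We do not prove \eqref{eq:conjecture} without a Ricci hypothesis, and the constant $\eps_n$ is not explicit.

When $\Ric_g\ge-\eps g$, averaging the index form gives a bound $\pi+o(1)$ as $\eps\to0$. To remove the error for a fixed $\eps$, one has to show that no small perturbation of the cylinder improves on it, and the perturbations that occur are small only in a H\"older norm. The next theorem does this. For a metric $h$ on a closed manifold, let $\lambda(h)$ be the lowest eigenvalue of $-4\Delta_h+\Scal_h$, as in \cite{Per02}. Let $h_0$ be the unit round metric on $\bS^m$.

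\begin{theorem}\label{thm:sphere}
For $m\ge2$ and $0<\alpha<1$ there is $\delta_0>0$ with the following property. Let $h$ be a smooth metric on $\bS^m$ with $\|h-h_0\|_{C^\alpha}<\delta_0$. Let $\iota:(\bS^m,h)\to(M,g)$ be a smooth length nonincreasing map into a complete manifold of any dimension, and let $U\subset M$ be open. Suppose that
\[
 \conj_g(\iota(x))\ge\pi\quad\text{and}\quad B_g(\iota(x),\pi)\subset U\qquad\text{for all }x\in\bS^m,
\]
and that $\iota$ is not null-homotopic in $U$. Then $\lambda(h)\le m(m-1)$, with equality only if $h$ is isometric to $h_0$.
\end{theorem}

For $m=2$, Liu \cite[Theorem 1.2]{Liu26} proved such an inequality for homologically nontrivial spheres, with no closeness assumption. His proof uses the Gauss--Bonnet theorem and filling areas of disks. As in \cite{GL26,RLi26,Liu26}, we obtain a contradiction by lifting a distant $\mu$-bubble through one exponential map and contracting it in the tangent space. Here the failure of the lift gives an $L^1$ bound for the integrals of $h-h_0$ over half great circles. We compare this first-order bound with the second variation of $\lambda$, using Michel's infinitesimal rigidity theorem \cite{Mic73}.

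To apply Theorem~\ref{thm:sphere}, we show that a neighborhood of a long minimizing segment is finitely covered by an almost round cylinder. This is a stability form of C.~Li's inequality, and we use his test tensors \cite{CLi26}. See \cite{TW19} for stability in Green's theorem. No lower bound on the injectivity radius is assumed.

\section{An eigenvalue bound for almost round spheres}

In this section norms and covariant derivatives refer to $h_0$, and $\omega=\vol(\bS^m)$. We regard $\bS^m$ as a subset of $\bR^{m+1}$. For a unit vector $\theta\perp x$, put $\gamma_{x,\theta}(s)=x\cos s+\theta\sin s$. For a symmetric $2$-tensor $k$, define
\[
 \Lambda k(x,\theta)=\frac12\int_0^\pi k(\gamma_{x,\theta}',\gamma_{x,\theta}')\dd s,\qquad
 Pk(x)=m\fint\Lambda k(x,\theta)\,\theta\dd\theta,\qquad\tau(k)=\int_{\bS^m}\tr k .
\]
Since the geodesic flow preserves Liouville measure, $\Lambda$ is bounded on $L^2$, and the integral of $\Lambda k$ is a positive multiple of $\tau(k)$.

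Write $k=k^++k^-$, where the antipodal map preserves $k^+$ and changes the sign of $k^-$. A vector field $X:\bS^m\to\bR^{m+1}$ has an even part $X^e$ and an odd part $X^o$. Killing fields are odd, and $(\cL_Xh_0)^+=\cL_{X^o}h_0$. Reversing a half circle shows that $Pk$ is even. Integration along $\gamma_{x,\theta}$ gives
\[
 \Lambda(\cL_Xh_0)=-2\langle X^e(x),\theta\rangle,\qquad P(\cL_Xh_0)=-2X^e .
\]
Let $Y(k)$ be the unique field orthogonal to the Killing fields such that $k-\cL_{Y(k)}h_0$ is divergence free. Set
\[
 \cG k=Y(k^+)-\tfrac12Pk .
\]
The first term is odd and the second is even. Thus $\cG k=0$ if and only if $\dive k^+=0$ and $Pk=0$. Moreover,
\begin{equation}\label{eq:left-inverse}
 \cG(\cL_Xh_0)=X\qquad\text{if $X$ is orthogonal to the Killing fields.}
\end{equation}

With $r=d(x,y)$, the kernel of $P$ is $(\sin r)^{-m-2}$ times an expression cubic in $y-x\cos r$ and $y\cos r-x$. Near the diagonal it has an expansion in homogeneous terms of degrees $1-m,2-m,\dots$. The same holds near the antidiagonal after replacing $y$ by $-y$. Hence $P$ is the sum of a pseudodifferential operator of order $-1$ and of another one composed with the antipodal map \cite[Chapter 7]{Tay11}. The operator $Y$ also has order $-1$. Therefore $\cG$ is bounded $C^\alpha\to C^{1,\alpha}$ and $H^j\to H^{j+1}$.

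\begin{lemma}\label{lem:gauge}
If $h$ is smooth and $\|h-h_0\|_{C^\alpha}\le\delta$ is small, there is a diffeomorphism $\Phi$ of class $C^{1,\alpha}\cap H^2$ such that $k=\Phi^*h-h_0$ satisfies $\cG k=0$ and $\|k\|_{C^\alpha}\le C\delta$.
\end{lemma}

\begin{proof}
Put $\Phi_X(x)=(x+X(x))/|x+X(x)|$ and write $\Phi_X^*h=h_0+\cL_Xh_0+\mathcal N(X)$. The term $\mathcal N(X)$ is the sum of $\Phi_X^*(h-h_0)$ and a smooth function of $(x,X,\nabla X)$ vanishing to second order at $(X,\nabla X)=0$. For $\|X\|_{C^{1,\alpha}}\le\rho$ small, we therefore have
\[
 \|\mathcal N(X)\|_{C^\alpha}\le C(\delta+\rho^2),\qquad
 \|\mathcal N(X)\|_{H^1}\le C\|h-h_0\|_{H^1}+C(\delta+\rho)\|X\|_{H^2}.
\]
Take $\rho=C_1\delta$ with $C_1$ large, and then $R$ large depending on $h$. For small $\delta$, the map $-\cG\mathcal N$ preserves the convex set $\{\|X\|_{C^{1,\alpha}}\le\rho,\ \|X\|_{H^2}\le R\}$. This set is compact in $C^{1,\alpha/2}$, and the map is continuous in that topology. Schauder's theorem gives a fixed point $X$. It lies in the range of $\cG$, so it is orthogonal to the Killing fields. By \eqref{eq:left-inverse}, $\cG(\Phi_X^*h-h_0)=X+\cG\mathcal N(X)=0$.
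\end{proof}

The conjugate radius enters through the following lemma. By the Gauss lemma, a path of length less than $\conj_g(p)$ starting at $p$ lifts through $\exp_p$ to a path starting at $0$. The lift depends continuously on the path.

\begin{lemma}\label{lem:lifting}
Let $k$ be continuous, with $Pk=0$ and operator norm at most $\delta$, where $\delta$ is small in terms of $m$. Suppose that a $C^1$ map $\iota:(\bS^m,h_0+k)\to M$ satisfies the hypotheses on $\iota$ in Theorem~\ref{thm:sphere}. Then
\begin{equation}\label{eq:L1}
 \|\Lambda k\|_{L^1}\le C\,\tau(k).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and write $\Lambda(\theta)=\Lambda k(x,\theta)$, $\bar\Lambda=\fint\Lambda$, and $N=\fint|\Lambda|$. We prove $N\le C\bar\Lambda$; integration over $x$ then gives \eqref{eq:L1}. We may assume $N>0$. Note that $|\Lambda|\le2\delta$.

Let $K\ge2$ be the reciprocal of the normalized measure of a cap $\{\theta:\langle\theta,u\rangle\ge1/2\}$. Put
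\[
 \varsigma=\frac1{8m+4},\qquad\sigma=\frac{\varsigma}{8K},\qquad\eta=2\sqrt\delta ,
\]
and assume $\eta<\sigma/4$.

For $z\perp x$ with $|z|\le\sqrt\delta$, let $y(z)=\exp^{h_0}_{-x}z$ and $r=|z|/\sqrt\delta$. Let $c_{\theta,z}$ follow $\gamma_{x,\theta}$ up to time $\pi-r$, and then the round segment to $y(z)$. For $z\ne0$, the round length of this segment is at most
\[
 |r\theta-z|\le r-\langle z,\theta\rangle+\frac{|z|^2}{2r},
\]
and is also at most $2r$. Since $\sqrt{1+s}\le1+s/2$, the $(h_0+k)$-length of $c_{\theta,z}$ is at most $\pi+e_\theta(z)$, where
\[
 e_\theta(z)=\Lambda(\theta)-\langle z,\theta\rangle+\eta|z| .
\]
This also holds for $z=0$. The set $H_\theta=\{z:|z|\le\sqrt\delta,\ e_\theta(z)<0\}$ is convex.

For $z\in H_\theta$, let $v_\theta(z)\in B_\pi(0)\subset T_{\iota(x)}M$ be the endpoint of the lift of $\iota\circ c_{\theta,z}$. It is continuous in $(\theta,z)$ and exponentiates to $\iota(y(z))$. Hence it is locally constant in $\theta$. By uniqueness of lifts, if $v_\theta$ and $v_{\theta'}$ agree at one point of the convex set $H_\theta\cap H_{\theta'}$, they agree on all of it.

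\emph{Step 1. If $|\theta+\theta'|\ge\sigma$, then $v_\theta=v_{\theta'}$ on $H_\theta\cap H_{\theta'}$.}
Let $u$ be the midpoint of the shorter arc from $\theta$ to $\theta'$. Every $\theta''$ on this arc satisfies $\langle u,\theta''\rangle\ge\sigma/2$, so
\[
 e_{\theta''}(\sqrt\delta\,u)\le2\delta-\sqrt\delta\,(\sigma/2-\eta)<0 .
\]
Thus $v_{\theta''}(\sqrt\delta\,u)$ is defined and constant along the arc.

\emph{Step 2. Put
\[
 H_\theta^*=\{z:|z|\le8\delta,\ e_\theta(z)<-\varsigma(N+|z|)\}.
\]
Then $v_\theta=v_{\theta'}$ on $H^*_\theta\cap H^*_{\theta'}$ for all $\theta,\theta'$.}
By Step 1 we may assume $|\theta+\theta'|<\sigma$. Choose a unit vector $u\perp\theta$, so that $|\langle u,\theta'\rangle|<\sigma$. By the choice of $K$, there is $\theta''$ with $\langle\theta'',u\rangle\ge1/2$ and $\Lambda(\theta'')\le KN$.

For $z\in H^*_\theta\cap H^*_{\theta'}$, put $s=4K(N+|z|)$ and $z'=z+su$. Then $|z'|\le C\delta<\sqrt\delta$. Passing from $z$ to $z'$ increases $e_\theta$ and $e_{\theta'}$ by at most $(\sigma+\eta)s\le\varsigma(N+|z|)$. Also
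\[
 e_{\theta''}(z')\le KN+2|z|-(1/2-\eta)s<0 .
\]
So $z'\in H_\theta\cap H_{\theta'}\cap H_{\theta''}$. Step 1 applies to $(\theta,\theta'')$ and to $(\theta',\theta'')$. It gives $v_\theta(z')=v_{\theta'}(z')$, and therefore $v_\theta(z)=v_{\theta'}(z)$.

\emph{Step 3. The sets $H^*_\theta$ do not cover $\{|z|\le8\delta\}$.}
Otherwise Step 2 gives a continuous lift of $\iota$ on the closed round $8\delta$-ball about $-x$. For $z=8\delta\theta$ we have $z\in H^*_\theta$, and $c_{\theta,z}$ is the meridian from $x$ to $y(z)$. Lifting these meridians extends the lift continuously over the rest of the sphere. Thus $\iota$ factors through $\exp_{\iota(x)}:B_\pi(0)\to U$, so it is null-homotopic in $U$. This is a contradiction.

Consequently there is $z$ such that
\[
 G(\theta):=\Lambda(\theta)-\langle z,\theta\rangle+(\eta+\varsigma)|z|+\varsigma N\ge0\qquad\text{for all }\theta .
\]
Since $Pk(x)=0$, we have $m\fint G\theta=-z$. Hence
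\[
 |z|\le m\fint G=m\bigl(\bar\Lambda+\varsigma N+(\eta+\varsigma)|z|\bigr),
\]
which gives $|z|\le2m(\bar\Lambda+\varsigma N)$. Finally,
\[
 N\le\fint G+(1+\eta+\varsigma)|z|+\varsigma N\le\bar\Lambda+2\varsigma N+2|z|\le(4m+1)\bar\Lambda+N/2 .\qedhere
\]
\end{proof}

Next we need the second variation of $\lambda$ (compare \cite{CHI04}), with a remainder that is controlled in the $C^\alpha$ topology.

\begin{lemma}\label{lem:expansion}
Let $k$ be smooth with $\|k\|_{C^\alpha}\le\delta$ small, and let $k_s=k-\cL_{Y(k)}h_0$. Then
\begin{equation}\label{eq:expansion}
 \omega\bigl(\lambda(h_0+k)-m(m-1)\bigr)\le-(m-1)\tau(k)-\tfrac14\|\nabla k_s\|_{L^2}^2+C\delta\|k\|_{H^1}^2+C\|k\|_{L^2}\|k\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=h_0+k$, $Y=Y(k)$, and $w=\dive Y$. Then $\int w=0$, $\|w\|_\infty\le C\delta$, and $\|w\|_{H^j}\le C\|k\|_{H^j}$. Write $dV_h=e^vdV_0$ and $d\nu=e^wdV_0$. The test function $e^{(w-v)/2}$ gives
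\[
 \lambda(h)\int d\nu\le\int\bigl(\Scal_h+|d(v-w)|_h^2\bigr)\dd\nu .
\]
Let $\Gamma^a_{ij}=\frac12h^{ab}(\nabla_ik_{jb}+\nabla_jk_{ib}-\nabla_bk_{ij})$, so that $\Gamma^a_{aj}=\nabla_jv$. We have
\[
 (\Ric_h)_{ij}=(m-1)(h_0)_{ij}+\nabla_a\Gamma^a_{ij}-\nabla_i\nabla_jv+\Gamma^b_{ij}\nabla_bv-\Gamma^a_{ib}\Gamma^b_{aj}.
\]
Integrate the two second-order terms by parts. The right side of the eigenvalue inequality becomes $(m-1)\int\tr_hh_0\dd\nu$ plus the integral of a quadratic form in $(\nabla k,\nabla w)$, whose coefficients are smooth functions of $(k,w)$. At $(k,w)=0$ this form is
\[
 \mathcal Q=-\tfrac14|\nabla k|^2+\tfrac12\nabla_ak_{ij}\nabla_ik_{ja}-\langle\nabla w,\dive k\rangle+|\nabla w|^2 .
\]
Freezing the coefficients costs $O(\delta\|k\|_{H^1}^2)$. Also $\tr_hh_0=m-\tr k+O(|k|^2)$ and $\int d\nu=\omega+O(\|k\|^2_{L^2})$.

It remains to compute $\int\mathcal Q$. Write $\equiv$ for equality up to $O(\|k\|_{L^2}\|k\|_{H^1})$, an error that absorbs all commutators of covariant derivatives. Then $\int\nabla_ak_{ij}\nabla_ik_{ja}\equiv\|\dive k\|^2$. Using $\dive k_s=0$, we find
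\begin{align*}
 \|\nabla k\|^2&\equiv\|\nabla k_s\|^2+2\|\Delta Y\|^2+2\|\nabla w\|^2,\\
 \|\dive k\|^2&\equiv\|\Delta Y\|^2+3\|\nabla w\|^2,\\
 \textstyle\int\langle\nabla w,\dive k\rangle&\equiv2\|\nabla w\|^2 .
\end{align*}
Thus $\int\mathcal Q\equiv-\frac14\|\nabla k_s\|^2$, and \eqref{eq:expansion} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose $\lambda(h)\ge m(m-1)$, and take $\Phi$ and $k$ from Lemma~\ref{lem:gauge}. We show that $k=0$ if $\delta_0$ is small.

Approximating $\Phi$ by smooth diffeomorphisms in $C^1\cap H^2$, with $C^{1,\alpha}$ distance $O(\delta_0)$ from the identity, shows that \eqref{eq:expansion} holds for $k$, with $\lambda(h)$ on the left. By \eqref{eq:left-inverse}, $Y(k)=-\cG k_s$. Hence
\[
 \|k\|_{H^1}\le C\|k_s\|_{H^1}\le C\bigl(\|\nabla k_s\|_{L^2}+\|k\|_{L^2}\bigr).
\]
For small $\delta_0$, inequality \eqref{eq:expansion} therefore gives $\tau(k)+c\|k\|_{H^1}^2\le C\|k\|_{L^2}^2$ with $c>0$. Lemma~\ref{lem:lifting}, applied to $\iota\circ\Phi$, now yields
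\begin{equation}\label{eq:two-bounds}
 \|k\|_{H^1}\le C\|k\|_{L^2},\qquad\|\Lambda k\|_{L^1}\le C\|k\|_{L^2}^2 .
\end{equation}
If no $\delta_0$ forces $k=0$, there are nonzero tensors $k_j\to0$ satisfying \eqref{eq:two-bounds} and $\cG k_j=0$. A subsequence of $k_j/\|k_j\|_{L^2}$ converges in $L^2$ to a tensor $k\ne0$ with $\Lambda k=0$ and $\dive k^+=0$. Convolution over $\mathrm{SO}(m+1)$ preserves these equations, so we may take $k$ smooth.

Differentiating $\Lambda k=0$ along the geodesic flow gives $k_{-x}(\theta,\theta)=k_x(\theta,\theta)$. Thus $k=k^+$, and $k$ descends to a tensor on $\bR\mathbb P^m$ whose integral over every closed geodesic vanishes. Michel's theorem \cite{Mic73} states that every such tensor is a Lie derivative of the metric. Being divergence free, $k$ vanishes, a contradiction.
\end{proof}

\section{Necks along long segments}

From now on $m=n-1\ge3$, and $\cC=\bS^m\times\bR$ carries the metric $g_0=h_0+dt^2$. H\"older norms on subsets of $\cC$ are suprema of local norms.

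Fix a function $\rho$ on $M$. An \emph{$(L,\delta)$-neck at $x$} is a smooth local diffeomorphism $F:\bS^m\times(-L,L)\to M$ with the following properties:
\begin{enumerate}
\item $\|F^*g-g_0\|_{C^{1/2}}<\delta$ and $|\rho\circ F-\rho(x)-t|<\delta$;
\item there is a region $\widetilde N\supset\{|t|\le L-2\}$, lying between two graphs over $\bS^m$, such that $F|_{\widetilde N}$ is a finite covering of an open set $N\ni x$.
\end{enumerate}
For $L\ge10$ and small $\delta$, path lifting shows that $B(x,L/2)\subset N$.

\begin{proposition}\label{prop:neck}
Given $L\ge10$ and $\delta>0$, there are $\eps,R>0$ with the following property. Let $M^n$ be complete, and let $\gamma:[-R,R]\to M$ be a unit-speed minimizing segment with $\gamma(0)=x$. Suppose that
\begin{equation}\label{eq:local-hyp}
 \Ric\ge-\eps g,\qquad\Scal\ge m(m-1),\qquad\conj_g\ge\pi\qquad\text{on }B(x,R).
\end{equation}
If $\rho$ is $1$-Lipschitz and $\rho(\gamma(s))=\rho(x)+s$, then there is an $(L,\delta)$-neck at $x$.
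\end{proposition}

We consider a sequence $(M_i,g_i,x_i,\rho_i)$ as in the statement, with $\eps_i\to0$ and $R_i\to\infty$, and find necks along a subsequence. We pass to subsequences without further comment.

We use the following form of the almost splitting theorem \cite{CC96,Che01}. The pointed Gromov--Hausdorff limit is a product $Z\times\bR$ of proper length spaces, and the segments converge to an $\bR$-fiber. There are harmonic functions $b_i$ on balls about $x_i$ of radii tending to infinity, with $b_i(x_i)=0$ and $|\nabla b_i|\le C(n)$. They converge locally uniformly to the coordinate $t$, and
\begin{equation}\label{eq:splitting}
 \fint_{B(x_i,R)}\Bigl(|\nabla^2b_i|^2+\bigl||\nabla b_i|^2-1\bigr|\Bigr)\longrightarrow0\qquad\text{for every }R .
\end{equation}
If the limit splits off $\bR^2$, there are two such sequences $b_i,b_i'$, and the averages of $|\langle\nabla b_i,\nabla b_i'\rangle|$ also tend to zero. Note that $\rho_i-\rho_i(x_i)\to t$, because a $1$-Lipschitz function on $Z\times\bR$ that equals $t$ on one fiber equals $t$ everywhere.

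The manifolds may collapse, so we work in tangent balls, as in \cite{DWY96}. Let $T_y=B_\pi(0)\subset T_yM$ carry the pullback metric.

\begin{lemma}\label{lem:tangent}
Suppose $\Ric\ge-g$ and $\conj_g\ge\pi$ on $B(y,10)$. Then $T_y$ has injectivity radius at least $1/4$ at every point $v$ with $|v|\le1/4$. Moreover, for measurable $u\ge0$,
\begin{equation}\label{eq:transfer}
 \int_{B_1(0)\subset T_y}u\circ\exp_y\le C(n)\fint_{B(y,1)}u .
\end{equation}
\end{lemma}

\begin{proof}
A loop $c$ in $T_y$ based at $0$ contracts without increasing its length: replace its initial part by the radial segment to $c(s)$. Conjugating by the radial segment to $v$, we see that a loop at $v$ of length less than $1/2$ contracts through loops at $v$ of length less than $3/2$. This homotopy lifts through the exponential map at $v$. Hence two geodesics from $v$ of length less than $1/4$ with the same endpoint coincide.

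Let $\#(z,r)$ be the number of preimages of $z$ in $B_r(0)$. Lifting a path of length less than $2$ shows that $\#(z,1)\le\#(z',3)$ for all $z,z'\in B(y,1)$. Thus $\#(z,1)\le\vol B_3(0)/\vol B(y,1)$. Bishop's inequality bounds $\vol B_3(0)$, and \eqref{eq:transfer} follows.
\end{proof}

We now keep the remainder in Green's argument, omitting the index $i$ for the moment. Take $\ell=\pi-1/i$ and $\kappa=\pi/\ell$. Let $X$ denote covariant differentiation along the geodesic flow, and let $R_v$ be the Jacobi operator on $v^\perp$.

For $0<s\le\ell$, let $\mathsf U(v,s)=J'(0)J(0)^{-1}$, where $J$ is the Jacobi tensor along the geodesic of $v$ with $J(-s)=0$ and $J'(-s)=I$. Put $\mathsf B=\mathsf U-\kappa\cot(\kappa s)I$. The Riccati equation reads
\[
 (X+\partial_s)\bigl(\sin^2(\kappa s)\,\mathsf B\bigr)=\sin^2(\kappa s)\,(\kappa^2I-R_v-\mathsf B^2).
\]
Let $W$ and $Q$ be the averages of $\mathsf B$ and $\mathsf B^2$ with respect to the probability measure $\frac2\ell\sin^2(\kappa s)\dd s$ on $(0,\ell)$. The boundary terms vanish, so
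\begin{equation}\label{eq:riccati}
 XW=\kappa^2I-R_v-Q,\qquad W^2\le Q .
\end{equation}

Write $e=\nabla b$ and $\xi=e-\langle e,v\rangle v$. Following \cite{CLi26}, for an integer $q\ge1$ put
\[
 \Psi_q=|\xi|^{2q}\bigl(|\xi|^2I-\xi\otimes\xi\bigr)\qquad\text{on }v^\perp .
\]
This tensor is polynomial in $e$ and $v$, so $|X\Psi_q|\le C_q|\nabla^2b|$. Where $e\ne0$, put $\hat e=e/|e|$ and $a=\langle\hat e,v\rangle$. Let $c_q=\fint(1-a^2)^{2q+2}\dd v$. The mean of $a^2$ for this weight is $\vartheta_q=1/(n+4q+4)$. Define the nonnegative function
\[
 D_q=c_q^{-1}\fint\tr(\Psi_qQ\Psi_q)\dd v+|e|^{4q+4}\bigl(\Scal-m(m-1)\bigr).
\]

\begin{lemma}\label{lem:deficit}
Let $\varphi$ be Lipschitz with compact support in the domain of $b$, and let $\nabla^\perp\varphi$ be the component of $\nabla\varphi$ orthogonal to $e$. Then, with $C=C(n)$,
\begin{align*}
 \int\varphi^2D_q\le{}&C\int|e|^{4q+4}\Bigl((\kappa^2-1+\vartheta_q)\varphi^2+\vartheta_q|\nabla\varphi|^2+|\nabla^\perp\varphi|^2\Bigr)\\
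 &+C_q\int\bigl(\varphi^2|\nabla^2b|^2+|\varphi||\nabla\varphi||\nabla^2b|\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Pair \eqref{eq:riccati} with $\Theta^2$, where $\Theta=\varphi\Psi_q$, and integrate over the unit tangent bundle. We have $|W\Theta|^2\le\tr(\Theta Q\Theta)$ and
\[
 |\tr(X(\Theta^2)W)|\le\tfrac12|W\Theta|^2+2|X\Theta|^2 .
\]
Therefore
\[
 \frac12\int\tr(\Theta Q\Theta)\le\int\tr\bigl(\Theta^2(\kappa^2I-R_v)\bigr)+2\int|X\Theta|^2 .
\]
Write $v=a\hat e+\sqrt{1-a^2}\,w$. The trace of $R_v$ on $\{e,v\}^\perp$ is $\Ric(v,v)-\sec(\hat e\wedge w)$. Averaging over $w$, and then over $a$, gives
\begin{align*}
 c_q^{-1}\fint\tr\Psi_q^2&=(m-1)|e|^{4q+4},\\
 c_q^{-1}\fint\tr(\Psi_q^2R_v)&=\frac{|e|^{4q+4}}m\Bigl((1-\vartheta_q)\Scal-(2-n\vartheta_q)\Ric(\hat e,\hat e)\Bigr),\\
 c_q^{-1}\fint\langle\nabla\varphi,v\rangle^2|\Psi_q|^2&\le C|e|^{4q+4}\bigl(\vartheta_q|\nabla\varphi|^2+|\nabla^\perp\varphi|^2\bigr).
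\end{align*}
Finally, Bochner's formula $\Ric(e,e)=\frac12\Delta|e|^2-|\nabla^2b|^2$ and integration by parts give
\[
 \int\varphi^2|e|^{4q+2}\Ric(e,e)\le C_q\int|\varphi||\nabla\varphi||\nabla^2b| .
\]
Since $2-n\vartheta_q>0$, combining these estimates proves the lemma.
\end{proof}

Call a sequence of smooth maps $F_i$ from an open subset of $\cC$ to $M_i$ \emph{admissible} if
\[
 F_i^*g_i\to g_0\quad\text{in }C^\alpha_{\mathrm{loc}}\text{ for all }\alpha<3/4,\qquad d(b_i\circ F_i)\to dt\quad\text{locally uniformly}.
\]

\begin{lemma}\label{lem:chart}
There is $r_0=r_0(n)>0$ with the following property. Suppose that \eqref{eq:local-hyp} holds on $B(y_i,10)$ with $\eps_i\to0$, that \eqref{eq:splitting} holds on $B(y_i,1)$, and that
\begin{equation}\label{eq:good-point}
 \liminf_{q\to\infty}\ \limsup_{i\to\infty}\fint_{B(y_i,1)}D_q=0 .
\end{equation}
Then for any $p\in\cC$ there are embeddings $\hat\psi_i:B_{\cC}(p,r_0)\to T_{y_i}$ with $\hat\psi_i(p)=0$ such that $\psi_i=\exp_{y_i}\circ\hat\psi_i$ is admissible.
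\end{lemma}

\begin{proof}
A lower Ricci bound and a lower injectivity radius bound on a ball give harmonic coordinates of definite size at its center, in which the metric is uniformly positive and bounded in $W^{1,4n}$ \cite{AC92,HH97}. By Lemma~\ref{lem:tangent}, this applies at $0\in T_{y_i}$. We work in these coordinates and use \eqref{eq:transfer} to lift integral estimates.

The metrics converge in $C^\alpha$, $\alpha<3/4$, to a metric $g\in W^{1,4n}$. The functions $b_i-b_i(y_i)$ are locally bounded in $W^{2,4n}$. They converge in $C^1$ to a function $b$ with $|\nabla b|=1$ and $\nabla^2b=0$. By \eqref{eq:good-point}, $\Scal_{g_i}$ is locally bounded in $L^1$. So is $\Ric_{g_i}$, by its lower bound.

In harmonic coordinates,
\[
 -\tfrac12g_i^{ab}\partial_a\partial_bg_i+\partial g_i*\partial g_i=\Ric_{g_i}.
\]
Testing with a cutoff times $g_i-g$, which tends to zero uniformly, shows that $g_i\to g$ strongly in $W^{1,2}_{\mathrm{loc}}$. Hence $\Rm_{g_i}$ converges in $W^{-1,2}_{\mathrm{loc}}$ to the distributional curvature $\Rm_g$. The Ricci identity gives $\Rm_g(\cdot,\cdot)\nabla b=0$.

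Let $A(x,v)$ be a smooth field of endomorphisms, compactly supported in $x$ and quadratic in $v$. Then $A$ is bounded and $XA$ is bounded in $L^2$, uniformly in $i$. Pair \eqref{eq:riccati} with $\Psi_qA\Psi_q$ and integrate by parts. The result is bounded by integrals of
\[
 |A|\tr(\Psi_qQ\Psi_q)\quad\text{and}\quad\bigl(|A||X\Psi_q|+|XA||\Psi_q|\bigr)|W\Psi_q| .
\]
Write $d_q$ for the upper limit in \eqref{eq:good-point}. Since $X\Psi_q\to0$ in $L^2$ for fixed $q$, we obtain
\[
 \limsup_{i\to\infty}\ c_q^{-1}\left|\int\!\!\fint\tr\bigl(\Psi_qA\Psi_q(\kappa^2I-R_v)\bigr)\right|\le C_A\bigl(d_q+d_q^{1/2}\bigr),
\]
with $C_A$ independent of $q$.

After integration in $v$, the curvature is paired here with a tensor that is bounded in $W^{1,4n}$ and converges uniformly. We can therefore let $i\to\infty$. Then let $q\to\infty$ along a sequence with $d_q\to0$. The normalized weights concentrate on the equator $v\perp\nabla b$. The test tensors converge in $W^{1,4n}$, as one sees in an orthonormal frame containing $\nabla b$.

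Since $A$ is arbitrary, $R_v=I$ on $\{\nabla b,v\}^\perp$ for every unit $v\perp\nabla b$, in the sense of distributions. Thus $\Rm_g$ is the curvature tensor of the cylinder with axis $\nabla b$. In particular $\Ric_g=(m-1)(g-db^2)$. Elliptic regularity shows that $g$ and $b$ are smooth. So $g$ is locally isometric to $g_0$, with $db=dt$. Develop the coordinate ball into $\cC$ and invert the developing map on a ball of definite radius. This gives $\hat\psi_i$.
\end{proof}

\begin{lemma}\label{lem:all-points}
The space $Z$ is compact, and Lemma~\ref{lem:chart} applies to every sequence $y_i$ at bounded distance from $x_i$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is noncompact. Move the base points to infinity along a ray in $Z$, slowly in terms of $i$. We obtain a new sequence satisfying \eqref{eq:local-hyp} whose limit splits off $\bR^2$. Let $b_i,b_i'$ be its splitting functions, and denote the new base points again by $x_i$.

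A radial cutoff in Lemma~\ref{lem:deficit}, together with \eqref{eq:splitting} and volume doubling, gives
\[
 \limsup_{i\to\infty}\fint_{B(x_i,R)}D_q\le C(\vartheta_q+R^{-2}).
\]
For $R=2^J$, the average of $\sum_{j\le J}2^jD_{4^j}$ over $B(x_i,R)$ is thus at most $C(n)$ for large $i$. A maximal disjoint family of unit balls in $B(x_i,R)$ fills a definite fraction of its volume. So the same bound, with another constant, holds on some unit ball $B(y_i,1)$.

Let $J=J_i\to\infty$ so slowly that the splitting estimates for both functions hold on $B(y_i,1)$. Then \eqref{eq:good-point} holds, and Lemma~\ref{lem:chart} applies. In the resulting chart, $\nabla b_i'$ converges to a parallel unit field orthogonal to $\partial_t$. No open subset of $\cC$ carries such a field. Hence $Z$ is compact.

Return to the original sequence. Since $Z$ is compact, for $\chi\in C_c^\infty(\bR)$ the function $\varphi=\chi(b_i)$ is compactly supported in a fixed large ball about $x_i$, once $i$ is large. It satisfies $\nabla^\perp\varphi=0$. Lemma~\ref{lem:deficit} now gives
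\[
 \limsup_{i\to\infty}\fint_{B(x_i,R)}D_q\le C_R\vartheta_q
\]
for every $R$. Volume comparison yields \eqref{eq:good-point} at every sequence of points at bounded distance from $x_i$.
\end{proof}

It remains to assemble the charts $\psi_i$. We use two observations.

\smallskip
\noindent(a) \emph{Suppose that $F_i=\psi_i\circ\phi_i$ on a connected open set, where $F_i$ and $\psi_i$ are admissible and the continuous maps $\phi_i$ take values in a fixed compact subset of the domain of $\psi_i$. Then a subsequence of $\phi_i$ converges in $C^{1,\alpha}_{\mathrm{loc}}$, $\alpha<3/4$, to the restriction of an isometry of $\cC$ preserving $dt$.}

Indeed, $\phi_i$ is a local isometry between the two pullback metrics, so it pulls harmonic coordinates back to harmonic functions. Schauder estimates for divergence form equations bound $\phi_i$ in $C^{1,\alpha}$. The limit is a local isometry, and local isometries of $\cC$ extend globally.

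\smallskip
\noindent(b) \emph{In the charts of Lemma~\ref{lem:chart}, unit-speed geodesics subconverge uniformly to geodesics of $\cC$.}

This holds because they minimize on a fixed scale, by Lemma~\ref{lem:tangent}.

\smallskip
Call continuous maps $F_i$ \emph{nearly admissible} if locally $F_i=\psi_i\circ\phi_i$, where $\psi_i$ is admissible and $\phi_i\to\mathrm{id}$ uniformly.

\begin{lemma}\label{lem:smoothing}
Let $F_i$ be nearly admissible on $\Omega$, and let $\Omega'\Subset\Omega$. Then $F_i$ can be changed by a distance tending to zero so as to become admissible on $\Omega'$.
\end{lemma}

\begin{proof}
Cover $\overline{\Omega'}$ by finitely many balls $V_j\Subset V_j'$ such that $F_i=\psi_i^j\circ\phi_i^j$ on $V_j'$. For $j=1,2,\dots$ in turn, replace $\phi_i^j$ by $\chi_j\,\mathrm{id}+(1-\chi_j)\phi_i^j$ in coordinates on $\cC$. Here $\chi_j$ equals $1$ near $\overline{V_j}$ and is supported in $V_j'$.

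The tracks of the linear homotopy have length tending to zero, so they lift through the other charts. The new maps are therefore still nearly admissible. They are admissible on $V_j$. Where the old maps were admissible, (a) gives $\phi_i^j\to\mathrm{id}$ in $C^{1,\alpha}_{\mathrm{loc}}$, so the new maps remain admissible there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neck}]
\emph{Step 1. Development away from the antipode.}
Fix $o\in\bS^m\times\{0\}$, and take a chart $\hat\psi_i$ with $p=o$ and $y_i=x_i$. For a unit vector $\theta\in T_o\cC$, let $\theta_i\in T_{x_i}M_i$ be the direction of $\hat\psi_i(\exp_o(r_0\theta/4))$. Define continuous maps on $B_\cC(o,\pi)$ by
\[
 F_i(\exp_os\theta)=\exp_{x_i}(s\theta_i).
\]
Radial segments minimize in $T_{x_i}$, so these maps are nearly admissible on $B_\cC(o,r_0/4)$.

This property propagates along rays. Fix an angle so small that rays from $o$ making at most this angle stay within $r_0/10$ of each other up to time $\pi$. Consider such a pencil of rays, and suppose that the property holds on it up to a point $p$ of its central ray. Take a chart centered at $F_i(p)$. By (a), we can compose this chart with an isometry so that the lifts of $F_i$ converge to the identity on the pencil just before $p$. By (b), the lifted geodesics continue to converge to the corresponding rays of $\cC$ for a further time $r_0/4$.

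Finitely many pencils and steps show that $F_i$ is nearly admissible on $B_\cC(o,\pi)$. By Lemma~\ref{lem:smoothing}, for any fixed small $\eta$ we obtain admissible maps on
\[
 \bigl(\bS^m\setminus\overline B(-o,\eta)\bigr)\times(-\eta,\eta).
\]

\emph{Step 2. Extension over the antipode.}
Let
\[
 \mathcal A=\bigl(B(-o,3\eta)\setminus\overline B(-o,2\eta)\bigr)\times(-\eta,\eta),
\]
and fix $p\in\mathcal A$. Every point of $\mathcal A$ is joined to $p$ in $\mathcal A$ by a path of length at most $C\eta$. Since $m\ge3$, any two such paths are homotopic in $\mathcal A$ through paths of length at most $C'\eta$. Choose $\eta$ much smaller than $r_0/C'$. Then $F_i|_{\mathcal A}$ lifts to $T_{F_i(p)}$, and the lift lies in the image of a chart centered there.

By (a), after composing the chart with an isometry, the lifts converge to the identity in $C^{1,\alpha}_{\mathrm{loc}}(\mathcal A)$. Interpolate between $F_i$ and this chart across the annulus, and use the chart inside it. We obtain admissible maps on $\bS^m\times(-\eta,\eta)$.

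\emph{Step 3. Extension along the axis.}
Extend $F_i|_{\bS^m\times\{0\}}$ in the $t$ direction by the flow of $\nabla b_i$. In every chart, $\nabla b_i$ converges uniformly to $\partial_t$. Continuation through finitely many charts, as in Step 1, shows that the extensions are nearly admissible. Lemma~\ref{lem:smoothing} gives admissible maps $F_i$ on $\bS^m\times(-L-1,L+1)$ with $d(F_i(o),x_i)\to0$. In particular $b_i\circ F_i\to t$ in $C^1_{\mathrm{loc}}$.

For large $i$, the set $\widetilde N=\{|t|<L,\ |b_i\circ F_i|<L-1\}$ lies between two graphs. The map $F_i:\widetilde N\to\{|b_i|<L-1\}$ is a proper local diffeomorphism. Hence it is a finite covering of the component containing $x_i$. Since $\rho_i-\rho_i(x_i)-b_i\to0$, the map $F_i$ is an $(L,\delta)$-neck for large $i$.
\end{proof}

\section{Stable bubbles in a chain of necks}

For the equality case we need weighted $\mu$-bubbles. We refer to \cite{CL24} for the variation formulas and to \cite{GL26,RLi26} for the use of distant bubbles in conjugate radius estimates. Given a metric $g'$ and smooth functions $f,\mu$, put
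\[
 \cF(E)=\int_{\partial^*E}e^{-f}-\int_E\mu e^{-f},\qquad
 S(g',f)=\Scal_{g'}+2\Delta_{g'}f-|\nabla f|_{g'}^2 .
\]
Only differences of $\cF$ under compactly supported changes of $E$ will be used. In a neck, minimizers are smooth in every dimension. Let $\delta_0$ be the constant of Theorem~\ref{thm:sphere} for $\alpha=1/10$.

\begin{lemma}\label{lem:graph}
There are $L_1\ge10$ and $\delta_1>0$ with the following property. Let $g',f,\mu$ be smooth on $\bS^m\times(-L_1,L_1)$, with
\[
 \|g'-g_0\|_{C^{1/2}}+\|f\|_{C^{1/2}}+\|\mu\|_\infty<\delta_1 .
\]
Suppose that $E$ minimizes $\cF$ under compactly supported changes and that $\partial E$ meets $\{|t|\le1\}$. Then $\partial E\cap\{|t|<2\}$ is a smooth graph over $\bS^m$. Its induced metric $h$ satisfies $\|h-h_0\|_{C^{1/10}}<\delta_0$ and
\begin{equation}\label{eq:stability}
 \lambda(h)\ge\inf\bigl(S(g',f)-2|\nabla\mu|\bigr).
\end{equation}
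\end{lemma}

\begin{proof}
Consider a sequence with $L_1\to\infty$ and $\delta_1\to0$. The sets are almost minimizers of surface energies with uniformly H\"older coefficients. They subconverge to a locally perimeter minimizing set $E_\infty\subset\cC$. By the density estimates, their boundaries converge locally in the Hausdorff sense.

Filling a slab shows that $E_\infty$ has total perimeter at most $2\omega$. By the density estimates, its boundary is compact. If $E_\infty$ contained both ends or neither end, minimality would force its boundary to be empty. So it contains exactly one end. Comparison with a half cylinder and the calibration $\partial_t$ show that $\partial E_\infty$ is a slice.

The $\eps$-regularity theorem for such almost minimizers \cite{DS02,Sim22} states that a boundary of small excess is a $C^{1,\beta}$ graph with uniform estimates. For $C^{1/2}$ coefficients one can take $\beta=1/8$. The boundaries therefore converge to the slice in $C^{1,1/10}$. They are smooth because the data are smooth. This proves the assertions about the graph $\Sigma$ and its metric.

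Let $\nu$ be the outward normal of $\Sigma$, $\mathrm{II}$ its second fundamental form, and $H=\tr\mathrm{II}$. The first and second variations give $H-\partial_\nu f=\mu$ and
\[
 \int_\Sigma\Bigl(|\nabla\phi|^2-\bigl(\Ric(\nu,\nu)+\nabla^2f(\nu,\nu)+|\mathrm{II}|^2+\partial_\nu\mu\bigr)\phi^2\Bigr)e^{-f}\ge0 .
\]
Substitute $\phi=e^{f/2}u$. The Gauss equation and the identity $\nabla^2f(\nu,\nu)=\Delta f-\Delta_\Sigma f-H\partial_\nu f$ turn this into
\[
 \int_\Sigma2|\nabla u|^2+\Bigl(\Scal_\Sigma+\Delta_\Sigma f-\tfrac12|\nabla_\Sigma f|^2\Bigr)u^2
 \ge\int_\Sigma\bigl(S(g',f)+|\mathrm{II}|^2+\mu^2+2\partial_\nu\mu\bigr)u^2 .
\]
Since $\int_\Sigma(\Delta_\Sigma f-\frac12|\nabla_\Sigma f|^2)u^2\le2\int_\Sigma|\nabla u|^2$, inequality \eqref{eq:stability} follows.
\end{proof}

\begin{proposition}\label{prop:bubble}
There are $L,\delta>0$, depending only on $n$, with the following property. Let $\gamma$ be a unit-speed minimizing ray in a complete manifold $(M^n,g)$, and let $\rho=d_g(\gamma(0),\cdot)$. Suppose that for every $s\ge s_0$ there is an $(L,\delta)$-neck $F_s$ at $\gamma(s)$, and that $\conj_g\ge\pi$ on its image. Let $g'\ge g$ be a smooth metric and $f$ a smooth function such that
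\begin{equation}\label{eq:perturbation}
 \|F_s^*(g'-g)\|_{C^{1/2}}+\|f\circ F_s\|_{C^{1/2}}<\delta\qquad\text{for all }s\ge s_0 .
\end{equation}
Then the infimum of $S(g',f)$ over the union of these necks is at most $m(m-1)$.
\end{proposition}

\begin{proof}
Put $\mu_0=\delta_1/4$, $l=L_1+10+10/\mu_0$, and $L=2l$. Take $\delta\le\delta_1/4$ so small that, in a neck, weighted areas and volumes differ from those of $g_0$ by a factor less than $2$. Suppose that $S(g',f)\ge m(m-1)+3\zeta$ on the necks, with $\zeta>0$.

Consider the open set
\[
 V=\{y:\rho(y)>s_0,\ d_g(y,\gamma(\rho(y)))<4\}.
\]
If $\rho(y)>s_0$ and $d_g(y,\gamma(\rho(y)))\le4$, then both points have preimages in $\{|t|<\delta\}$ under $F_{\rho(y)}$. For small $\delta$ their distance is thus less than $4$. Hence $V$ is also closed in $\{\rho>s_0\}$. In particular, $V\cap\{s_1\le\rho\le s_2\}$ is compact when $s_1>s_0$.

Take $s_1=s_0+L+1$. For sufficiently large $s_2$, there is a smooth function $\mu$ on $V$ such that
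\[
 |\mu|\le\mu_0,\qquad|\nabla\mu|_{g'}\le\zeta,\qquad
 \mu=\begin{cases}\mu_0&\text{where }\rho\le s_1+6l,\\-\mu_0&\text{where }\rho\ge s_2-6l.\end{cases}
\]
By BV compactness, $\cF$ has a minimizer $E$ among the sets with
\[
 V\cap\{\rho<s_1\}\subset E\subset V\cap\{\rho<s_2\}.
\]

The preimage $\widetilde E$ of $E$ in a neck minimizes the lifted functional under changes supported in $\widetilde N\cap\{s_1<\rho\circ F<s_2\}$. To see this, note that $\widetilde N$ is simply connected, so the covering is normal. Sum the indicator functions of the deck translates of a competitor. The superlevel sets of the sum are invariant competitors. By the coarea formula, the average of their energies is at most the energy of the original competitor. Each of them has energy at least that of $\widetilde E$.

In the neck at $\gamma(s_1+3l)$, adding the slab $\{|t|\le l/2\}$ to $\widetilde E$ increases the weighted perimeter by at most $4\omega$. If $\widetilde E$ met the slab in a null set, the volume term would decrease by at least $\mu_0\omega l/2>4\omega$. So $E$ has positive measure in the image of this slab. Likewise, the complement of $E$ has positive measure in the corresponding slab at $\gamma(s_2-3l)$.

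Every point of $V$ is within distance $4$ of the ray. By connectedness, there is $y\in\partial E$ with
\[
 s_1+2l-4<\rho(y)<s_2-2l+4 .
\]
Apply Lemma~\ref{lem:graph} in the neck $F=F_{\rho(y)}$. It gives a graph $\Sigma\subset\{|t|<2\}$ whose $g'$-induced metric satisfies
\[
 \|h-h_0\|_{C^{1/10}}<\delta_0,\qquad\lambda(h)\ge m(m-1)+\zeta .
\]
The map $F|_\Sigma:(\bS^m,h)\to(M,g)$ is length nonincreasing because $g'\ge g$. The graph generates $\pi_m(\widetilde N)$, so this map is not null-homotopic in $N$. The balls of radius $\pi$ about its image lie in $N$. This contradicts Theorem~\ref{thm:sphere}.
\end{proof}

\section{The sharp bound and the equality case}

Take $L,\delta$ from Proposition~\ref{prop:bubble}, and then $\eps,R$ from Proposition~\ref{prop:neck}. Set $\eps_n=\eps/4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\conj_\infty(M,g)>\pi$. Choose $c\in(1,2)$ such that $\conj_g\ge c\pi$ outside a compact set. Outside a larger compact set, the metric $g_1=c^{-2}g$ satisfies
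\[
 \conj_{g_1}\ge\pi,\qquad\Ric_{g_1}\ge-\eps g_1,\qquad\Scal_{g_1}\ge c^2m(m-1).
\]
Let $\gamma$ be a minimizing ray for $g_1$. By Proposition~\ref{prop:neck}, there is an $(L,\delta)$-neck at $\gamma(s)$ for all large $s$. Proposition~\ref{prop:bubble}, with $g'=g_1$ and $f=0$, gives $c^2m(m-1)\le m(m-1)$. This is a contradiction.

The cylinder has $\Ric\ge0$ and $\Scal=m(m-1)$. A unit-speed geodesic whose spherical component has speed $a>0$ has its first conjugate point at time $\pi/a$, and vertical geodesics have none. So the conjugate radius is $\pi$ at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
It suffices to assume $\conj(M,g)\ge\pi$ and show that the universal cover $\widetilde M$ is $\cC$. Since $\widetilde M$ is open, Proposition~\ref{prop:neck} gives necks along a ray in $\widetilde M$. The Schauder estimate used in (a) bounds their projections in $C^{1,1/2}$, uniformly with respect to a fixed atlas of $M$.

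Let $T\ge0$ be a smooth symmetric tensor on $M$ and $u$ a smooth function. For small $s>0$, the lifts of $g'=g+sT$ and $f=su$ satisfy \eqref{eq:perturbation}. Proposition~\ref{prop:bubble} therefore gives
\begin{equation}\label{eq:no-improvement}
 \min_MS(g+sT,su)\le m(m-1)\qquad\text{for all small }s>0 .
\end{equation}

Let $\bar S$ be the average scalar curvature. Take $T=0$ and solve $2\Delta u=\bar S-\Scal_g$. Then
\[
 S(g,su)\ge m(m-1)+s\bigl(\bar S-m(m-1)\bigr)-O(s^2).
\]
By \eqref{eq:no-improvement}, $\Scal_g\equiv m(m-1)$.

If $\Ric_g$ had a negative eigenvalue somewhere, we could choose $T\ge0$ with $c:=-\fint\langle\Ric_g,T\rangle>0$. The linearized scalar curvature
\[
 \dot S=-\Delta\tr T+\dive\dive T-\langle\Ric_g,T\rangle
\]
has average $c$. Solving $2\Delta u=c-\dot S$ would give $S(g+sT,su)=m(m-1)+sc+O(s^2)$, contrary to \eqref{eq:no-improvement}. Hence $\Ric_g\ge0$.

By the Cheeger--Gromoll theorem \cite{CG71}, $\widetilde M=M_0\times\bR^k$ with $k\ge1$ and $M_0$ closed and simply connected. The factor $M_0$ has dimension $d\le m$, scalar curvature $m(m-1)$, and conjugate radius at least $\pi$. Green's inequality gives $m(m-1)\le d(d-1)$. Thus $d=m$, and the equality case of Green's theorem shows that $M_0$ is the unit sphere.
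\end{proof}

\begin{remark}
For Theorem~\ref{thm:main}, the Ricci hypothesis is used only to produce the necks. Proposition~\ref{prop:bubble} proves the sharp bound, with no Ricci hypothesis, for every metric that has sufficiently long and sufficiently round necks along a ray. We make no claim about the equality case for open manifolds that do not cover a closed one.
\end{remark}

\end{document}
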